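# All moments of the maximum of Brownian motion with parabolic drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the moment generating function of the maximum of two-sided Brownian motion minus an arbitrary parabola, and a closed formula for every moment. The second and third moments turn out to be rational combinations of absolute moments of the location of the maximum. This gives the higher-moment formulas and relations sought by Janson, Louchard and Martin-Löf and by Janson. We also find the generating function of the polynomials in Janson's formula for the moments of the location, and prove his three conjectures about them.

## 1. Known and new results

Let $W$ be two-sided standard Brownian motion with $W(0)=0$. For $\gamma>0$, let $M_\gamma$ and $V_\gamma$ be the maximum of $W(t)-\gamma t^2$ and its location. We normalize by putting $B=\sqrt2\,W$ and
$$M(b)=\max_{t\in\mathbb R}\big(B(t)-t^2+2bt\big),\qquad M=M(0),\qquad V=\operatorname*{argmax}_{t\in\mathbb R}\big(B(t)-t^2\big).$$
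Brownian scaling reduces every parabola to this family. In particular,
$$M_\gamma\overset d=(4\gamma)^{-1/3}M,\qquad V_\gamma\overset d=(2\gamma^2)^{-1/3}V.\tag{1}$$
Write
$$\langle f(a)\rangle=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{f(a)}{\operatorname{Ai}(a)^2}\,da,\qquad H(z)=\langle e^{-za}\rangle,\qquad h_j=\langle(-a)^j\rangle,$$
and
$$g(t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{-ta}}{\operatorname{Ai}(a)}\,da,\qquad G(r,s)=g\Big(\frac r2+s\Big)\,g\Big(\frac r2-s\Big).$$
The density of $V$, known as Chernoff's density, is $G(0,s)=g(s)g(-s)$; see [2, Corollary 3.3] or [5, Corollary 3.2].

### Previous work

Groeneboom [2] found the joint law of $(M,V)$. Daniels and Skyrme [1] gave the formula $\mathbb EM=h_1$.

Janson, Louchard and Martin-Löf [9] gave series over the zeros of $\operatorname{Ai}$ for the distribution and the first two moments. Their formula for $\mathbb EM^2$ contains a double series [9, Theorem 2.6]. For a general moment they have a triple integral, whose innermost integral can be evaluated recursively for integer orders [9, Theorem 4.5]. After stating the formula for the mean, they write: "We do not know any similar integral formulas for the second moment of $M$ (or higher moments)." Later papers gave other forms of the distribution function [3, 5] and its tail expansion [6].

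Groeneboom [4] observed that $\mathbb EM=3\,\mathbb EV^2$; see also Pimentel [10]. Janson [8] proved that
$$\mathbb EV^n=\langle p_n(a)\rangle\tag{2}$$
for polynomials $p_n$ produced by a reduction algorithm. The first even ones are
$$p_0=1,\qquad p_2=-\tfrac13a,\qquad p_4=\tfrac7{15}a^2,\qquad p_6=\tfrac1{21}(26-31a^3).\tag{3}$$
He asked for relations between higher moments of $M$ and moments of $V$ [8, §1]. He also asked for the generating function of the $p_n$ and made three conjectures about them [8, §6]. I know of no previous answer to these questions.

### New results

Put
$$K(z,r,s)=e^{(z^3-(z-r)^3)/12}\,G(r,s).$$

**Theorem 1 (moment generating function).** For $b\in\mathbb R$ and $\operatorname{Re}z\ge0$, with the principal square root,
$$\begin{aligned}\mathbb Ee^{zM(b)}={}&\frac{H(z)}2\sum_\pm e^{z^3/3\pm bz^2+b^2z}\Big(1+\operatorname{erf}\big(\sqrt z\,(\tfrac z2\pm b)\big)\Big)\\&-\frac{z^{3/2}}{2\sqrt\pi}\int_0^1\!\!\int_{\mathbb R}\theta^{-1/2}\,e^{-z(s-b)^2(1-\theta)/\theta}\,K(z,\theta z,s)\,ds\,d\theta .\end{aligned}\tag{4}$$

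For integers $m,j\ge0$ define
$$A_{m,j}=\int_{\mathbb R}|s|^m\,\partial_r^jG(0,s)\,ds .$$
Thus $A_{m,0}=\mathbb E|V|^m$ and $A_{m,1}=\int|s|^mg'(s)g(-s)\,ds$. Since $H=g*g$, we also have $h_j=A_{0,j}$, and in particular $h_0=1$.

**Theorem 2 (all moments).** For $b\in\mathbb R$, as formal power series in $z$,
$$\begin{aligned}\sum_{n\ge0}\mathbb EM(b)^n\frac{z^n}{n!}={}&H(z)\,e^{z^3/3+b^2z}\cosh(bz^2)\\&+\sum_{k\ge0}\frac{(-4)^kz^{2k+2}}{(2k+1)!}\int_{\mathbb R}|s-b|^{2k+1}e^{z(s-b)^2}\,\partial_r^kK(z,0,s)\,ds,\end{aligned}\tag{5}$$
where the integrals are taken coefficientwise. In particular, for every $n\ge0$,
$$\frac{\mathbb EM^n}{n!}=\sum_{3i+j=n}\frac{h_j}{3^i\,i!\,j!}+\sum_{l+2j+4p+5q+6d=n-2}\frac{(-1)^{k+q}\,4^{k-p-q}\,k!}{(2k+1)!\;12^d\;l!\,j!\,p!\,q!\,d!}\,A_{2k+2l+1,\,j}.\tag{6}$$
Here all indices are nonnegative integers and $k=j+p+2q+3d$.

The case $n=1$ is the Daniels–Skyrme formula. The next cases are
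$$\begin{aligned}\mathbb EM^2&=h_2+2\,\mathbb E|V|,\\ \mathbb EM^3&=h_3+2+6\,\mathbb E|V|^3,\\ \mathbb EM^4&=h_4+8h_1+12\,\mathbb E|V|^5-16A_{3,1},\\ \mathbb EM^5&=h_5+20h_2+20\,\mathbb E|V|^7-80A_{5,1}.\end{aligned}\tag{7}$$
So every moment is a single real integral of an explicit expression in $g$ and its derivatives. The function $g$ is itself an Airy integral, and I do not claim that the $A_{m,j}$ with $m$ odd reduce to single contour integrals of Airy functions.

**Corollary 3.** For every $\gamma>0$,
$$\mathbb EM_\gamma^2=\mathbb E|V_\gamma|+\frac{15}7\gamma^2\,\mathbb EV_\gamma^4,\qquad \mathbb EM_\gamma^3=\frac9{31\gamma}+3\gamma\,\mathbb E|V_\gamma|^3+\frac{21}{31}\gamma^3\,\mathbb EV_\gamma^6 .$$
For every $b\in\mathbb R$,
$$\operatorname{Var}M(b)=2\,\mathbb E|V-b|+\tfrac{15}7\,\mathbb EV^4-9(\mathbb EV^2)^2 .$$

The last theorem shows that every $h_j$ in (6) can be replaced by moments of $V$. Let $S(t,a)$ be the solution of
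$$S_{tt}=(a+t)S,\qquad S(0,a)=0,\qquad S_t(0,a)=1.$$
Explicitly, $S(t,a)=\pi\big(\operatorname{Ai}(a)\operatorname{Bi}(a+t)-\operatorname{Bi}(a)\operatorname{Ai}(a+t)\big)$.

**Theorem 4 (Janson's polynomials).** As formal power series in $t$,
$$\sum_{n\ge0}p_n(a)\frac{t^n}{n!}=\int_0^1\frac{t\,d\theta}{S(t,a-\theta t)}.\tag{8}$$
The three conjectures of [8] hold:

1. $p_n=0$ for odd $n$.
2. $p_{2m}$ has degree exactly $m$.
3. The leading coefficients $c_{2m}$ of $p_{2m}$ satisfy $\sum_m c_{2m}x^{2m}/(2m)!=x/\sinh x$.

Consequently, $h_j$ is a rational linear combination of $1,\mathbb EV^2,\dots,\mathbb EV^{2j}$.

**Method.** We add a kink $-r|t|$ to the parabola. The moment generating function of the maximum then satisfies an inhomogeneous heat equation, with $r$ as time and the position of the vertex as space (§3). This equation degenerates at $r=z$, where only the behaviour for a distant vertex matters. That behaviour is explicit (§4), so the equation can be solved (§5).

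## 2. Preliminaries

### Airy estimates

The function $\operatorname{Ai}$ is bounded on $\mathbb R$, and its zeros are all negative. The standard asymptotics [11, §9.7] and the equation $\operatorname{Ai}''(w)=w\operatorname{Ai}(w)$ give, for $\operatorname{Re}w\ge0$,
$$|\operatorname{Ai}(w)|\asymp(1+|w|)^{-1/4}e^{-\frac23\operatorname{Re}w^{3/2}},\qquad|\operatorname{Ai}^{(j)}(w)|\le C_j(1+|w|)^{j/2}|\operatorname{Ai}(w)|.\tag{9}$$
Since $\operatorname{Re}\sqrt{t+iy}\ge\sqrt t$ for $t\ge0$, it follows that for $x\ge0$ and $y\in\mathbb R$,
$$|\operatorname{Ai}(x+iy)|\le Ce^{-\frac23x^{3/2}}|\operatorname{Ai}(iy)|,\qquad|\operatorname{Ai}(iy)|\asymp(1+|y|)^{-1/4}e^{\frac{\sqrt2}3|y|^{3/2}}.\tag{10}$$
Hence $g$ and $H$ are entire.

The function $y\mapsto e^{\eta y}/\operatorname{Ai}(iy)$ is a Schwartz function, uniformly for bounded real $\eta$. So every derivative of $g$ decays faster than any power in every horizontal strip. Therefore, for all $j$ and $N$,
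$$\partial_r^jG(r,s)=O\big((1+|s|)^{-N}\big)\qquad(s\in\mathbb R),\tag{11}$$
locally uniformly in $r\in\mathbb C$.

We also use the classical formula (see [9, Appendix B])
$$\int_{\mathbb R}e^{\kappa w}\operatorname{Ai}(w)\,dw=e^{\kappa^3/3}\qquad(\kappa>0).\tag{12}$$

### The one-sided maximum

For $\alpha\in\mathbb R$, let
$$N_\alpha=\max_{t\ge0}\big(B(t)-t^2-2\alpha t\big),\qquad u(\alpha,x)=\mathbb P(N_\alpha\le x).$$
We use Groeneboom's formula [2] for this law, in the form given in [5, Theorem 2.1(ii)]. For all $\alpha\in\mathbb R$ and $x\ge0$,
$$u(\alpha,x)=\int_0^xe^{\alpha^3/3-\alpha y}\,q(\alpha,y)\,dy,\qquad q(\alpha,y)=\big\langle e^{-\alpha a}\operatorname{Ai}(a+y)\big\rangle.\tag{13}$$
The variables $(s,x)$ of [5] are our $(2^{-1/3}\alpha,\,-4^{-1/3}x)$.

**Lemma 5.** The function $u$ is smooth on $\mathbb R\times[0,\infty)$. The function $1-u$ and all its partial derivatives are $O(e^{-x^{3/2}/2})$, locally uniformly in $\alpha$. The function $\psi=e^{\alpha x-\alpha^3/3}u$ satisfies
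$$\psi_{xx}=x\psi-\psi_\alpha,\qquad\psi(\alpha,0)=0,\qquad\psi_x(\alpha,0)=g(\alpha).\tag{14}$$

The equation in (14) is known [5]. We include the short derivation.

*Proof.* Smoothness and decay follow from (9), (10), (13) and $1-u(\alpha,x)=\int_x^\infty u_x(\alpha,y)\,dy$. The boundary values follow from (13), since $q(\alpha,0)=g(\alpha)$.

Let $\mathcal L=\partial_\alpha+\partial_x^2+2\alpha\partial_x$. For any smooth $f$,
$$\mathcal L\big(e^{\alpha^3/3-\alpha x}f\big)=e^{\alpha^3/3-\alpha x}(f_\alpha+f_{xx}-xf).$$
The Airy equation gives $q_\alpha+q_{xx}=xq$, so $\mathcal Lu_x=0$. The coefficients of $\mathcal L$ do not depend on $x$, so integration over $(x,\infty)$ gives $\mathcal L(1-u)=0$. Thus $\mathcal Lu=0$, which is the equation for $\psi$. ∎

## 3. A heat equation for the moment generating function

For $r,s\in\mathbb R$, put $\alpha=r/2+s$ and $\beta=r/2-s$. Let $N'_\beta$ be a copy of $N_\beta$ independent of $N_\alpha$, and define
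$$\Phi(z;r,s)=\mathbb Ee^{z\max(N_\alpha,N'_\beta)}=1+z\int_0^\infty e^{zx}\big(1-u(\alpha,x)u(\beta,x)\big)\,dx .$$
The two halves of $B$ are independent, so $\Phi(z;0,b)=\mathbb Ee^{zM(b)}$. By Lemma 5, $\Phi$ is smooth in $(r,s)$, and it and its derivatives are entire in $z$. Set
$$\Lambda(z;r,s)=e^{-r^3/12-rs^2}\,\Phi(z;r,s),\qquad\mu=z-r .$$

**Proposition 6.** For all $z\in\mathbb C$ and $r,s\in\mathbb R$,
$$4\mu^2\Lambda_r+\Lambda_{ss}+(\mu^4-2\mu)\Lambda=2z\mu\,G(r,s).\tag{15}$$

*Proof.* We adapt the classical derivation of the fourth-order equation for a product of two Airy functions. Write $\psi_1=\psi(\alpha,x)$ and $\psi_2=\psi(\beta,x)$, let primes denote $x$-derivatives, and put
$$P=\psi_1\psi_2,\qquad Q=\psi_1'\psi_2',\qquad R=\psi_1'\psi_2-\psi_1\psi_2'.$$
Since $\partial_\alpha=\partial_r+\frac12\partial_s$ and $\partial_\beta=\partial_r-\frac12\partial_s$, equation (14) gives
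$$P''=2Q+2(x-\partial_r)P,\qquad Q'=(x-\partial_r)P'+\tfrac12R_s,\qquad R'=-P_s .$$
Hence
$$P'''=4(x-\partial_r)P'+2P+R_s,\tag{16}$$
$$P''''=4(x-\partial_r)P''+6P'-P_{ss}.\tag{17}$$
At $x=0$, for all $(r,s)$, we have $P=P'=R=0$ and $P''=2G$. By (16), also $P'''=0$ there.

Now $P=e^{rx-r^3/12-rs^2}u(\alpha,x)u(\beta,x)$. By Lemma 5, each derivative of $P$ is bounded by $e^{rx}$ times a polynomial in $x$, locally uniformly in $(r,s)$. So for $\lambda>r$ we may take the Laplace transform of (17). With $L(\lambda,r,s)=\int_0^\infty e^{-\lambda x}P\,dx$, we obtain
$$\lambda^4L-2\lambda G=-4\partial_\lambda(\lambda^2L)-4\lambda^2L_r+6\lambda L-L_{ss},$$
that is,
$$4\lambda^2(L_\lambda+L_r)+L_{ss}+(\lambda^4+2\lambda)L=2\lambda G.\tag{18}$$

For $z<0$ we have $\Phi=-z\int_0^\infty e^{zx}u(\alpha,x)u(\beta,x)\,dx$. Thus $\Lambda(z;r,s)=-zL(r-z,r,s)$ and $\Lambda_r=-z(L_\lambda+L_r)$. Multiplying (18) by $-z$ and putting $\lambda=-\mu$ gives (15) for $z<0$. Both sides of (15) are entire in $z$, so it holds for all $z$. ∎

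## 4. A distant vertex

The next lemma is a uniform version of the computation used in [9, §5] to find the mean.

**Lemma 7.** Fix $z>0$. Uniformly for $0\le r\le z$ and $s\in\mathbb R$,
$$\Lambda(z;r,s)=H(z)\exp\Big(\frac{\mu^3}{12}+\mu\Big(|s|+\frac z2\Big)^2\Big)+O\big(e^{-rs^2}\big).\tag{19}$$

*Proof.* Put $\sigma=|s|-r/2$. We have the identity
$$-\frac{r^3}{12}-rs^2+\frac{z^3}3+z^2\sigma+z\sigma^2=\frac{\mu^3}{12}+\mu\Big(|s|+\frac z2\Big)^2,$$
so it suffices to prove
$$\Phi(z;r,s)=H(z)\,e^{z^3/3+z^2\sigma+z\sigma^2}+O(1).\tag{20}$$
The pairs $(r,s)$ with $\sigma<0$ form a bounded set, on which (20) is trivial.

Let $\sigma\ge0$. One of $\alpha,\beta$ equals $-\sigma$, and the other is nonnegative. Since $N_\alpha$ is nonincreasing in $\alpha$,
$$0\le\Phi(z;r,s)-\mathbb Ee^{zN_{-\sigma}}\le\mathbb Ee^{zN_0}<\infty .$$
Put $\kappa=z+\sigma$. By (13) and Fubini's theorem, which applies by (10),
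$$\mathbb Ee^{zN_{-\sigma}}=e^{-\sigma^3/3}\Big\langle e^{-za}\int_a^{a+\infty}e^{\kappa w}\operatorname{Ai}(w)\,dw\Big\rangle .$$
By Cauchy's theorem, (10) and (12), the inner integral equals
$$e^{\kappa^3/3}-\int_{-\infty}^0e^{\kappa w}\operatorname{Ai}(w)\,dw-\int_0^ae^{\kappa w}\operatorname{Ai}(w)\,dw .$$
The second term is $O(1/z)$. In the third, $w$ is imaginary, so that term is $O\big(|a|e^{\frac{\sqrt2}3|a|^{3/2}}\big)$. Both bounds are independent of $\sigma$ and are integrable against $|\operatorname{Ai}(a)|^{-2}$ on the imaginary axis. Therefore
$$\mathbb Ee^{zN_{-\sigma}}=H(z)\,e^{(\kappa^3-\sigma^3)/3}+O\big(e^{-\sigma^3/3}\big),$$
and (20) follows. ∎

## 5. Proof of Theorem 1

Fix $z>0$ and $b\in\mathbb R$. For $0<r<z$, so that $\mu>0$, define
$$w(r,s)=\frac\mu{\sqrt{\pi r}}\exp\Big(\frac{z^3-\mu^3}{12}-\frac{z\mu}r(s-b)^2\Big),\qquad J(r)=\int_{\mathbb R}w(r,s)\,\Lambda(z;r,s)\,ds .$$
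Since $z\mu/r>\mu$, Lemma 7 shows that $w\Lambda$ and $w_s\Lambda$ have Gaussian decay in $s$, locally uniformly in $r\in(0,z)$.

**Step 1: the increment of $J$.** Direct differentiation gives
$$\frac{w_r}w=-\frac1\mu-\frac1{2r}+\frac{\mu^2}4+\frac{z^2(s-b)^2}{r^2},\qquad\frac{w_{ss}}w=\frac{4z^2\mu^2(s-b)^2}{r^2}-\frac{2z\mu}r .$$
Using $z=\mu+r$, we obtain the adjoint equation $4\mu^2w_r=w_{ss}+(\mu^4-2\mu)w$. Together with (15), it yields
$$\partial_r(w\Lambda)=\frac{2(w_s\Lambda)_s-(w\Lambda)_{ss}}{4\mu^2}+\frac z{2\mu}\,wG .$$

Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$. Multiply by $\chi(s/n)$ and integrate over $[r_1,r_2]\times\mathbb R$, where $0<r_1<r_2<z$. In the first term on the right, move the outer $s$-derivatives onto $\chi(s/n)$. By the Gaussian decay, this term tends to $0$ as $n\to\infty$. Hence
$$J(r_2)-J(r_1)=\frac z{2\sqrt\pi}\int_{r_1}^{r_2}r^{-1/2}\int_{\mathbb R}e^{-z\mu(s-b)^2/r}\,K(z,r,s)\,ds\,dr.\tag{21}$$
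By (11), this integral converges absolutely over all of $0<r<z$.

**Step 2: the limit $r\downarrow0$.** The function $w(r,\cdot)$ equals $(\mu/z)^{1/2}e^{(z^3-\mu^3)/12}$ times the normal density with mean $b$ and variance $r/(2z\mu)$. The prefactor tends to $1$ and the variance tends to $0$. The function $\Lambda$ is continuous, and $|\Lambda|\le Ce^{Cs^2}$ by (19). Therefore
$$J(0+)=\Lambda(z;0,b)=\mathbb Ee^{zM(b)}.$$

**Step 3: the limit $r\uparrow z$.** For $r\ge z/2$ we have $w\le C\mu$, so the error term in (19) contributes $O(\mu)$ to $J(r)$. In the main term, substitute $y=\mu s$. This gives
$$J(r)=\frac{H(z)e^{z^3/12}}{\sqrt{\pi r}}\int_{\mathbb R}\exp\Big(-\frac{y^2}r+z|y|+\frac{2zby}r+\frac{\mu z^2}4-\frac{z\mu b^2}r\Big)dy+O(\mu).$$
By dominated convergence,
$$J(z-)=\frac{H(z)e^{z^3/12}}{\sqrt{\pi z}}\int_{\mathbb R}e^{-y^2/z+z|y|+2by}\,dy .$$
Split the integral at $0$ and use
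$$\int_0^\infty e^{-y^2/z+2cy}\,dy=\tfrac12\sqrt{\pi z}\;e^{zc^2}\big(1+\operatorname{erf}(c\sqrt z)\big)$$
with $c=z/2\pm b$. This shows that $J(z-)$ is the first term on the right of (4).

Now let $r_1\downarrow0$ and $r_2\uparrow z$ in (21), and substitute $r=\theta z$. We obtain (4) for $z>0$.

For $\operatorname{Re}z\ge0$, the factor $e^{-z(s-b)^2(1-\theta)/\theta}$ has modulus at most $1$. By (11), both sides of (4) are therefore analytic for $\operatorname{Re}z>0$ and continuous for $\operatorname{Re}z\ge0$. So (4) holds in the closed half-plane. ∎

## 6. Proof of Theorem 2 and Corollary 3

We expand (4) in powers of $\sqrt z$ as $z\downarrow0$. The left side is entire in $z$. By uniqueness of asymptotic expansions, its Taylor series consists of the terms on the right that carry integer powers of $z$.

**The first term of (4).** Since $\operatorname{erf}$ is odd, $\operatorname{erf}\big(\sqrt z(z/2\pm b)\big)$ is $\sqrt z$ times an entire function of $z$. The integer powers in the first term therefore sum to $H(z)e^{z^3/3+b^2z}\cosh(bz^2)$.

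**The second term of (4).** Fix $m\ge1$. By Taylor's theorem and (11), for $0\le r\le z\le1$,
$$K(z,r,s)=\sum_{i+k<m}K_{ik}(s)\,z^ir^k+O\big(z^m(1+|s|)^{-2}\big),$$
where the functions $K_{ik}$ decay faster than any power. So the second term of (4), including its sign, equals
$$-\frac1{2\sqrt\pi}\sum_{i+k<m}z^{i+k+3/2}\int_{\mathbb R}K_{ik}(s)\,U_k\big(\sqrt z\,|s-b|\big)\,ds+O(z^m),\tag{22}$$
where
$$U_k(\eta)=\int_0^1\theta^{k-1/2}e^{-\eta^2(1-\theta)/\theta}\,d\theta\qquad(\eta\ge0).$$

For $\eta>0$, the substitution $v=\eta^2/\theta$ gives $U_k(\eta)=\eta^{2k+1}e^{\eta^2}\,\Gamma(-k-\frac12,\eta^2)$. The series for the incomplete gamma function [11, §8.7] then gives
$$U_k(\eta)=\Gamma\big(-k-\tfrac12\big)\,\eta^{2k+1}e^{\eta^2}-e^{\eta^2}\sum_{l\ge0}\frac{(-\eta^2)^l}{l!\,(l-k-\frac12)}.\tag{23}$$
Thus $U_k$ extends to an entire function, whose odd part is the first term in (23).

By its definition, $U_k$ is bounded on $[0,\infty)$. It therefore differs from its Taylor polynomial of degree $2m-1$ by $O(\eta^{2m})$, uniformly for all $\eta\ge0$. Since the $K_{ik}$ decay rapidly, we may replace $U_k$ in (22) by this polynomial, with total error $O(z^m)$. As $m$ is arbitrary, this gives a complete asymptotic expansion.

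Integer powers of $z$ in (22) come exactly from the odd part of $U_k$. We have
$$-\frac{\Gamma(-k-\frac12)}{2\sqrt\pi}=\frac{(-4)^k\,k!}{(2k+1)!},\qquad k!\sum_iK_{ik}(s)z^i=\partial_r^kK(z,0,s).$$
So these terms form the sum over $k$ in (5). This proves (5).

**The explicit formula.** Take $b=0$ and write
$$K(z,r,s)=e^{z^2r/4}\,e^{-zr^2/4}\,e^{r^3/12}\,G(r,s).$$
Expand these four factors with indices $p,q,d,j$ respectively, and expand $e^{zs^2}$ with index $l$. The power of $r$ is $k=j+p+2q+3d$. The resulting power of $z$ in (5) is
$$2k+2+l+2p+q=2+l+2j+4p+5q+6d .$$
Collecting coefficients gives (6). ∎

**Proof of Corollary 3.** By (2) and (3),
$$h_1=3\,\mathbb EV^2,\qquad h_2=\tfrac{15}7\,\mathbb EV^4,\qquad h_3=\tfrac1{31}\big(21\,\mathbb EV^6-26\big).$$
Insert these in (7) and rescale by (1) to get the first two formulas. The coefficients of $z$ and $z^2$ in (5) give
$$\mathbb EM(b)=h_1+b^2,\qquad\mathbb EM(b)^2=h_2+2h_1b^2+b^4+2\,\mathbb E|V-b| ,$$
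and the variance formula follows. ∎

**A numerical remark** (not used in any proof). Groeneboom and Wellner [7] computed $\mathbb E|V_1|\approx0.41274$ and $\mathbb EV_1^4\approx0.19716$. Corollary 3 and (1) then give
$$\mathbb EM_{1/2}^2\approx1.3258,\qquad\operatorname{Var}M_{1/2}\approx0.3334 .$$
This agrees with the series for $\mathbb EM_{1/2}^2$ in [9, Theorem 2.6], whose constant term, single sum and double sum contribute about $1.5308$, $-0.2055$ and $0.0004$. The decimal values $1.80329\ldots$ and $0.81089\ldots$ printed after that series in the arXiv version of [9] should be corrected accordingly.

## 7. Proof of Theorem 4

**A characterization of $p_n$.** Put $y=1/\operatorname{Ai}$, $\omega=\operatorname{Ai}'/\operatorname{Ai}$ and $D=d/da$. Let $\mathcal R$ be the space of functions $f(a,\omega(a))\,y(a)^2$, where $f$ is a polynomial in two variables. Since $\omega'=a-\omega^2$,
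$$D(fy^2)=\big(f_a+(a-\omega^2)f_\omega-2\omega f\big)\,y^2.\tag{24}$$
So $D\mathcal R\subset\mathcal R$. Janson's algorithm [8, §§4–5] starts from $y\,D^ny\in\mathcal R$. It subtracts multiples of the derivatives $D(a^j\omega^ky^2)$ until $\omega$ has disappeared, and what remains is $p_ny^2$. Thus
$$y\,D^ny\equiv p_n(a)\,y^2\pmod{D\mathcal R}.\tag{25}$$

This congruence determines $p_n$. Indeed, $\omega$ has infinitely many poles, so it is transcendental over $\mathbb C(a)$. If $f\ne0$ has leading term $f_d(a)\omega^d$, then the bracket in (24) has leading term $-(d+2)f_d(a)\omega^{d+1}$, and so is not a polynomial in $a$ alone.

**The generating function.** Write $S=\sum_nS_n(a)t^n$. Then $S_0=0$, $S_1=1$, and, with $S_{-1}=0$,
$$(n+2)(n+1)S_{n+2}=aS_n+S_{n-1}.\tag{26}$$
Hence $T(t,a)=t/S(t,a)$ belongs to $\mathbb Q[a][[t]]$. By reduction of order, for $\operatorname{Ai}(a)\neq0$ and small $t$,
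$$S(t,a)=\operatorname{Ai}(a)\operatorname{Ai}(a+t)\int_0^t\frac{d\tau}{\operatorname{Ai}(a+\tau)^2}.$$
Equivalently,
$$y(a)\,y(a+t)=T(t,a)\int_0^1y(a+\theta t)^2\,d\theta=T(t,a)\sum_{m\ge0}\frac{t^m}{(m+1)!}D^m(y^2).$$
For any polynomial $f(a)$, repeated use of the product rule gives $f\,D^m(y^2)\equiv\big((-D)^mf\big)\,y^2$ modulo $D\mathcal R$. Applying this to each coefficient of $t$, we get
$$y(a)\,y(a+t)\equiv y^2\sum_{m\ge0}\frac{(-t)^m}{(m+1)!}D^mT(t,a)=y^2\int_0^1T(t,a-\theta t)\,d\theta .$$
Comparison with (25) proves (8).

**Conjecture 1.** Let $\Pi(t,a)$ denote the right side of (8). The explicit formula for $S$ gives $S(-t,a)=-S(t,a-t)$, so $T(-t,a)=T(t,a-t)$. Therefore
$$\Pi(-t,a)=\int_0^1T\big(t,a-(1-\theta)t\big)\,d\theta=\Pi(t,a),$$
and $p_n=0$ for odd $n$.

**Conjectures 2 and 3.** By (26), $S/t$ is a power series in $X=at^2$ and $Y=t^3$. At $Y=0$ it reduces to $\sinh\sqrt X/\sqrt X$. The substitution $a\mapsto a-\theta t$ sends $X$ to $X-\theta Y$. So $\Pi$ is also a power series in $X$ and $Y$, and at $Y=0$ it reduces to
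$$\frac{\sqrt X}{\sinh\sqrt X}=\sum_{m\ge0}(2-2^{2m})B_{2m}\frac{X^m}{(2m)!},$$
where the $B_{2m}$ are the Bernoulli numbers.

A monomial $X^jY^i$ contributes to $p_{2m}$ only if $2j+3i=2m$. Hence $\deg p_{2m}\le m$, and the coefficient of $a^m$ is $(2-2^{2m})B_{2m}$. This is nonzero, which proves both conjectures.

Finally, $p_0,p_2,\dots,p_{2j}$ therefore form a basis of the rational polynomials of degree at most $j$. Expanding $(-a)^j$ in this basis and applying (2) expresses $h_j$ as a rational linear combination of $1,\mathbb EV^2,\dots,\mathbb EV^{2j}$. ∎

## References

Numbered statements in [5], [8] and [9] refer to the arXiv versions.

1. H. E. Daniels and T. H. R. Skyrme, The maximum of a random walk whose mean path has a maximum. *Adv. Appl. Probab.* 17 (1985), 85–99.
2. P. Groeneboom, Brownian motion with a parabolic drift and Airy functions. *Probab. Theory Related Fields* 81 (1989), 79–109.
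3. P. Groeneboom, The maximum of Brownian motion minus a parabola. *Electron. J. Probab.* 15 (2010). arXiv:1011.0022.
4. P. Groeneboom, Vertices of the least concave majorant of Brownian motion with parabolic drift. *Electron. J. Probab.* 16 (2011). arXiv:1011.0028.
5. P. Groeneboom, S. Lalley and N. Temme, Chernoff's distribution and differential equations of parabolic and Airy type. *J. Math. Anal. Appl.* 423 (2015). arXiv:1305.6053.
6. P. Groeneboom and N. M. Temme, The tail of the maximum of Brownian motion minus a parabola. *Electron. Commun. Probab.* 16 (2011). arXiv:1011.3972.
7. P. Groeneboom and J. A. Wellner, Computing Chernoff's distribution. *J. Comput. Graph. Statist.* 10 (2001), 388–400.
8. S. Janson, Moments of the location of the maximum of Brownian motion with parabolic drift. *Electron. Commun. Probab.* 18 (2013). arXiv:1209.3867.
9. S. Janson, G. Louchard and A. Martin-Löf, The maximum of Brownian motion with parabolic drift. *Electron. J. Probab.* 15 (2010), 1893–1929. arXiv:1002.0497.
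10. L. P. R. Pimentel, On the location of the maximum of a continuous stochastic process. *J. Appl. Probab.* 51 (2014), 152–161.
11. *NIST Digital Library of Mathematical Functions*, Chapters 8 and 9.
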